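\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\vx}{\mathbf x}
\newcommand{\vn}{\mathbf n}
\newcommand{\vv}{\mathbf v}
\newcommand{\vb}{\mathbf b}

\begin{document}

\title{Power Series with Few Distinct Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a multivariate D-finite power series with only $o(N)$ distinct coefficients in degree at most $N$ is rational and has finitely many distinct coefficients. The bound $o(N)$ is optimal. This strengthens theorems of Bell and Chen and of Bell, Nguyen and Zannier. We also extend Szeg\H{o}'s theorem of 1922 to any number of variables.
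\end{abstract}

\maketitle

\section{Introduction}\label{SECT:intro}

A power series whose coefficients are severely restricted tends to be either rational or badly singular. For integer coefficients this principle is made precise by the P\'olya--Carlson theorem. For coefficients taking finitely many values, work of Fatou, P\'olya, Jentzsch and Carlson led to the following result~\cite{Szego}.

\begin{theorem}[Szeg\H{o}, 1922]\label{THM:szego}
A series in $\bC[[x]]$ with finitely many distinct coefficients is rational or has the unit circle as its natural boundary.
\end{theorem}

Duffin and Schaeffer~\cite{DS} showed in 1945 that boundedness in a sector already forces rationality, and Breuer and Simon~\cite{BrS} showed in 2011 that an $L^1$ bound on an arc does. In 1996 van der Poorten and Shparlinski~\cite{PS} applied Theorem~\ref{THM:szego} to univariate D-finite series. Bell and Chen~\cite{BC} pointed out that no multivariate form of Theorem~\ref{THM:szego} was available, and treated several variables by an arithmetic argument. We write $\vx=(x_1,\dots,x_d)$ and $|\vn|=n_1+\dots+n_d$.

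\begin{theorem}[Bell and Chen, 2016]\label{THM:bc}
Over a field of characteristic zero, every D-finite series $F=\sum f(\vn)\vx^{\vn}$ with finitely many distinct coefficients is rational.
\end{theorem}

Later work replaced the finite set by arithmetic conditions. Bell, Nguyen and Zannier~\cite{BNZ1} proved that a D-finite series with algebraic coefficients of logarithmic Weil height $h(f(\vn))=o(\log|\vn|)$ is rational and has finitely many distinct coefficients. They refined the univariate case in~\cite{BNZ2}. Bell and Smertnig~\cite{BS} treated coefficients that are sums of boundedly many elements of a finitely generated multiplicative group. When the denominators are controlled, one has the following result~\cite[Theorem 1.1]{BCNZ}, which we shall use.

\begin{theorem}[Bell, Chen, Nguyen and Zannier, 2023]\label{THM:bcnz}
Let $F\in\overline{\bQ}[[\vx]]$ be D-finite. Suppose that the coefficients $f(\vn)$ with $|\vn|\le N$ have height $o(N)$ and a common denominator of size $\exp(o(N))$. Then $F$ is rational, and its denominator is a product of factors $1-\zeta\vx^{\vv}$ with $\zeta$ a root of unity and $\vv\in\bN^d\setminus\{0\}$.
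\end{theorem}

Our main result assumes nothing about the size or the arithmetic nature of the coefficients. It involves only their number,
\[\nu_F(N):=\#\{f(\vn)\mid |\vn|\le N\}.\]

\begin{theorem}\label{THM:main}
Let $K$ be a field of characteristic zero and let $F\in K[[\vx]]$ be D-finite. If $\nu_F(N)=o(N)$, then $\nu_F$ is bounded and
\begin{equation}\label{EQ:form}
F=\frac{P(\vx)}{(1-\vx^{\vv_1})\cdots(1-\vx^{\vv_k})},
\end{equation}
where $P\in K[\vx]$ and $\vv_1,\dots,\vv_k\in\bN^d\setminus\{0\}$ are pairwise non-proportional.
\end{theorem}

For every $d$, the condition $o(N)$ is optimal: the irrational D-finite series $\log(1-x_1^k)$ has $\nu_F(N)=\lfloor N/k\rfloor+1$, and $k$ is arbitrary. Theorem~\ref{THM:bc} is the case $\nu_F(N)=O(1)$. The theorem of~\cite{BNZ1} falls under the case $\nu_F(N)=N^{o(1)}$, because its coefficients lie in a number field, which has at most $\exp(O(1+T))$ elements of height at most $T$.

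Our second result weakens the other hypothesis of Theorem~\ref{THM:bc}, and supplies the missing multivariate Szeg\H{o} theorem. Let $\bT^d\subset\bC^d$ be the unit torus, with Haar measure $dz$.

\begin{theorem}\label{THM:multi}
Let $F\in\bC[[\vx]]$ have finitely many distinct coefficients. Suppose that $F$ continues holomorphically to a neighbourhood of one point of $\bT^d$, or merely that
\[\liminf_{\rho\to1^-}\int_U|F(\rho z)|\,dz<\infty\]
for some nonempty open set $U\subseteq\bT^d$. Then $F$ has the form~\eqref{EQ:form}.
\end{theorem}

The closest earlier results are the multivariate P\'olya--Carlson theorems of Straube~\cite{Straube} and Yu~\cite{Yu}, which require integer coefficients and holomorphic continuation.

Section~\ref{SECT:dfinite} collects what we need about D-finite series. Section~\ref{SECT:seq} treats sequences of rational numbers, where the main difficulty lies, and Section~\ref{SECT:proof} deduces Theorem~\ref{THM:main}. Theorem~\ref{THM:multi} is proved in Section~\ref{SECT:szego}, which does not depend on Sections~\ref{SECT:seq} and~\ref{SECT:proof}. Section~\ref{SECT:gf} contains applications and a conjecture.

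\section{D-finite power series}\label{SECT:dfinite}

Let $K$ have characteristic zero and let $\bN=\{0,1,\dots\}$. A series $F\in K[[\vx]]$ is \emph{D-finite} if its partial derivatives of all orders span a finite-dimensional space over $K(\vx)$. For $d=1$ this says that the coefficients are \emph{P-recursive}, that is, they satisfy a nontrivial linear recurrence with polynomial coefficients. By Lipshitz~\cite{Lip88,Lip89}, D-finiteness is preserved by sums, by products, by the substitution $x_1=\dots=x_d=t$, and by keeping only the terms whose exponents satisfy finitely many linear inequalities with integer coefficients. Writing $\theta=\sum x_i\partial/\partial x_i$, every D-finite $F$ satisfies an equation
\begin{equation}\label{EQ:euler}
\sum_{i=0}^{\ell}P_i(\vx)\,\theta^iF=0,\qquad P_i\in K[\vx],\quad P_\ell\ne0.
\end{equation}

We need the Andr\'e--Chudnovsky--Katz theorem for $G$-functions in Siegel's broad sense. It was sketched by Andr\'e~\cite[p.~747]{Andre} and proved in full in the published version of Lepetit's paper~\cite{Lepetit}.

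\begin{theorem}[Andr\'e, Lepetit]\label{THM:ack}
Let $\sum a_nx^n\in\bQ[[x]]$ be D-finite. Suppose that $|a_n|$ and the least common denominator of $a_0,\dots,a_n$ are at most $\exp(o(n\log n))$. Then the differential operator of minimal order annihilating the series has only regular singular points on $\mathbb P^1$, and all its exponents are rational.
\end{theorem}

A \emph{ray} is a set $\vb+\bN\vv$ with $\vb,\vv\in\bN^d$ and $\vv\neq0$. By the closure properties above, the coefficients of a D-finite series along a ray are P-recursive. The next lemma plays the part that the syndeticity lemma plays in~\cite{BC}.

\begin{lemma}\label{LEM:ray}
If $G\in K[[\vx]]$ is D-finite and not a polynomial, then some ray contains infinitely many points of its support.
\end{lemma}

\begin{proof}
Let $W$ be a rational affine subspace of least dimension containing infinitely many points of the support. We may discard the terms outside $W$. If $\dim W=1$ we are done. Otherwise some coordinate $n_i$ is not an affine function of $|\vn|$ on $W$. Let $G_m$ be the homogeneous part of $G$ of degree $m$, and let $\gamma_m=\deg_{x_i}G_m\in\{-\infty,0,\dots,m\}$. It suffices to find $s_1,c\in\bQ$ with $\gamma_m=s_1m+c$ for infinitely many $m$, because intersecting $W$ with the hyperplane $n_i=s_1|\vn|+c$ then contradicts minimality.

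An equation~\eqref{EQ:euler} for $G$ gives a nontrivial recurrence $\sum_jR_j(\vx,m)G_{m+j}=0$ with polynomial coefficients. We consider only indices $j$ with $R_j\ne0$, and put $\rho_j=\deg_{x_i}R_j$. In a vanishing sum, no nonzero term has larger degree than all the others. So there is $m_0$ such that, whenever $m\ge m_0$ and $G_m\ne0$, each $j$ admits $k\ne j$ with
\begin{equation}\label{EQ:trop}
\gamma_{m'}-\gamma_m\ge\rho_j-\rho_k,\qquad m'=m+k-j.
\end{equation}
For irrational $\sigma$, let $j(\sigma)$ be the unique index maximizing $\rho_j+\sigma j$. With $j=j(\sigma)$, \eqref{EQ:trop} gives $\gamma_{m'}-\sigma m'>\gamma_m-\sigma m$.

Let $s=\limsup\gamma_m/m\in[0,1]$. For irrational $\sigma>s$ the sequence $\gamma_m-\sigma m$ attains its maximum, necessarily at some $m<m_0$. Letting $\sigma\to s$, we get $\gamma_m-sm\le m_0$ for all $m$.

Now fix an irrational $\sigma<s$ so close to $s$ that $j=j(\sigma)$ also maximizes $\rho_j+sj$. Call $m\ge m_0$ a \emph{leader} if $\gamma_m-\sigma m$ is finite and exceeds all earlier terms. Leaders exist, since this sequence is unbounded above. For a leader $m$ we must have $k>j$ in~\eqref{EQ:trop}. Hence $s_1=\min_{k>j}(\rho_j-\rho_k)/(k-j)$ is a rational number, $s_1\ge s$, and $\gamma_{m'}-\gamma_m\ge s_1(m'-m)$. Let $m''$ be the first index maximizing $\gamma_n-\sigma n$ over $n\le m'$. Then $m''$ is a leader, $m<m''\le m'$, and
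\[\gamma_{m''}-\sigma m''\ge\gamma_{m'}-\sigma m'\ge\gamma_m-\sigma m+(s_1-\sigma)(m''-m).\]
Thus $\gamma_m-s_1m$ is nondecreasing along an infinite chain of leaders. It is at most $m_0$ and lies in the discrete set $\bZ+s_1\bZ$, so it is eventually constant along the chain.
\end{proof}

\begin{lemma}\label{LEM:rational}
Theorem~\ref{THM:main} holds when $F$ is rational.
\end{lemma}

\begin{proof}
Write $F=A/B$ with $A,B$ coprime and $B(0)=1$. For an absolute value on $K$, let $\mu(N)$ be the maximum of $1$ and the $|f(\vn)|$ with $|\vn|\le N$. The relation $BF=A$ gives $\mu(N)\ll\mu(N-1)$, and $\mu$ increases only when a new coefficient appears. Hence $\log\mu(N)=o(N)$.

If the absolute value is non-archimedean, extend it to $K(\vx)$ by the Gauss norm. Then $F(t\vx)$ converges for $|t|<1$. Since $A(t\vx)$ and $B(t\vx)$ are coprime in $K(\vx)[t]$, the latter has no root with $|t|<1$. So all coefficients of $B$ have absolute value at most $1$. As this holds for every non-archimedean absolute value, they are algebraic, and $F$ has a denominator in $\bQ[\vx]$. Taking coordinates in a $\bQ$-basis of $K$, we write $F$ as a finite linear combination of rational series in $\bQ[[\vx]]$, each with $o(N)$ distinct coefficients.

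Suppose then that $K=\bQ$. Only finitely many primes occur in the denominators of the $f(\vn)$, so the bound on $\mu$ verifies the hypotheses of Theorem~\ref{THM:bcnz}. Hence $F$ has a denominator $\prod(1-\vx^{\vv_i})$, and $f$ is a piecewise quasi-polynomial~\cite{Woods}. Since the pieces are semilinear~\cite{GS}, this means that $\bN^d$ is a finite union of sets $\vb+\bN\mathbf u_1+\dots+\bN\mathbf u_l$ on each of which $f$ is a polynomial. If one of these polynomials were nonconstant, it would be nonconstant on a ray, and $\nu_F(N)\gg N$. So $\nu_F$ is bounded. Both conclusions pass to general $K$.

Finally, replacing proportional $\vv_i$ by a common multiple, we get a denominator $\prod(1-\vx^{\vv_i})^{e_i}$ with non-proportional $\vv_i$. Suppose that $\nu_G$ is bounded and $(1-\vx^{\vv})^eG$ is a polynomial. The coefficients of $G$ vanish on all but finitely many maximal rays of direction $\vv$. On the others they are eventually polynomial, hence eventually constant. So $(1-\vx^{\vv})G$ is a polynomial, and each $e_i$ may in turn be lowered to $1$.
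\end{proof}

\section{P-recursive sequences of rational numbers}\label{SECT:seq}

This section is devoted to the following case of Theorem~\ref{THM:main}.

\begin{prop}\label{PROP:Q}
Let $(a_n)$ be a P-recursive sequence in $\bQ$ such that $\nu(N):=\#\{a_0,\dots,a_N\}=o(N)$. Then $(a_n)$ is eventually periodic.
\end{prop}

The common denominator of $a_0,\dots,a_n$ grows only when $a_n$ is a new value, and then by a factor $n^{O(1)}$. It is therefore $\exp(o(n\log n))$, which misses Theorem~\ref{THM:bcnz} by a logarithm. To remove the logarithm, we show that a lasting increase of the denominator produces a whole interval of new values. Such increases are thus confined to few long intervals, whereas the multiples of the primes responsible for them are well spread.

We begin with this last point. The proof follows an idea of Matom\"aki and Radziwi{\l}{\l}~\cite{MR}, that of splitting off a small prime factor.

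\begin{lemma}\label{LEM:multiples}
Fix $0<\gamma<1/2$ and a set $\mathcal P$ of primes, and put $S(X)=\sum_{p\in\mathcal P,\,p\le X}(\log p)/p$. Let $X\to\infty$, let $X^\gamma\le H\le X$, and let $\cE\subseteq[1,X]\cap\bZ$ be covered by $o(X/H)$ intervals of length $H$. Then, with an absolute constant $C$,
\[\sum_{p\in\mathcal P,\ p\le X^{1-\gamma}}\#\{n\in\cE: p\mid n\}\log p\le(C\gamma+o(1))\,X(1+S(X)).\]
\end{lemma}

\begin{proof}
Let $\lambda$ run over the primes in $[X^{\gamma^2},X^\gamma]$. For $p\le X^{1-\gamma}$, the upper bound sieve shows that $O(\gamma X/p)$ integers $k\le X/p$ are divisible by no $\lambda$. The numbers $n=pk$ with such $k$ contribute $O(\gamma XS(X))$. The remaining $n$ contribute at most
\[\Sigma=\sum_{m\le X}\omega(m)\,\#\{\lambda:\lambda m\in\cE\},\qquad\omega(m)=\sum_{p\in\mathcal P,\ p\mid m}\log p\le\log X.\]
Let $\psi(y)=e^y/X$ if $e^y\in\cE+[0,H]$, and $\psi(y)=0$ otherwise. Then $0\le\psi\le2$, $\int\psi=o(1)$, and $\psi$ has total variation $O(X)$. Put $\varphi(y)=\sum_\lambda\psi(y+\log\lambda)/\lambda$. Since $\lambda\le H$,
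\[\Sigma\le X\sum_{m\le X}\omega(m)\int_{\log m}^{\log(m+1)}\varphi(y)\,dy.\]

Let $\tau=(\log X)^{-4}$, let $\varphi_1(y)$ be the mean of $\varphi$ on $[y,y+\tau]$, and let $\varphi_2=\varphi-\varphi_1$. By the Brun--Titchmarsh inequality, the sum of $1/\lambda$ over $\log\lambda$ in any interval of length $\tau$ is $O_\gamma(\tau/\log X)$. Hence $\sup\varphi_1=o(1/\log X)$. As $\sum_{m\le X}\omega(m)/m\ll S(X)\log X$, the function $\varphi_1$ contributes $o(XS(X))$.

For $\varphi_2$ we use
\[|\widehat{\varphi_2}(t)|\le|\widehat\psi(t)|\,\Big|\sum_\lambda\lambda^{-1+it}\Big|\min(2,\tau|t|).\]
By the Vinogradov--Korobov zero-free region, the sum over $\lambda$ is $\ll_\gamma(\log X)/(1+|t|)+(\log X)^{-3}$ for $|t|\le X^3$; see~\cite[Lemma 2]{MR}. For $|t|>X^3$ it is $O_\gamma(1)$, and $\widehat\psi(t)\ll X/|t|$. Plancherel's theorem gives $\|\varphi_2\|_2\ll_\gamma(\log X)^{-3}$. By the Cauchy--Schwarz inequality, $\varphi_2$ contributes $O(X(\log X)^{3/2}\|\varphi_2\|_2)=o(X)$.
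\end{proof}

We now set up the proof of the proposition. Sequences in $\bQ$, taken modulo those that are eventually zero, form a vector space over $\bQ(z)$, where $z$ acts as multiplication by $n$. Let $\mathcal M$ be the span of the shifts of $(a_n)$, and let $r=\dim\mathcal M$. \emph{For the rest of the section, $(a_n)$ is a counterexample to Proposition~\ref{PROP:Q} with $r$ minimal.} Implied constants may depend on this sequence.

For a place $v$ of $\bQ$ let $\mu_v(n)=\max(1,|a_0|_v,\dots,|a_n|_v)$. These functions increase only at the $o(N)$ indices $n\le N$ where $a_n$ is new. At such an index, $\mu_\infty$ and $\prod_p\mu_p$ grow by a factor $n^{O(1)}$. So Theorem~\ref{THM:ack} applies. The minimal differential equation then gives a recurrence
\[Q_0(n)a_n+\dots+Q_s(n)a_{n+s}=0,\qquad Q_j\in\bZ[z],\]
in which $Q_s$ and $Q_0$ come from the indicial polynomials at $0$ and $\infty$. They have maximal degree among the $Q_j$, and all their roots are rational. It follows that
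\begin{equation}\label{EQ:fixed}
\log\mu_v(N)=o(N)\qquad\text{for each fixed place }v.
\end{equation}
Indeed, the increments of $\log\mu_\infty$ are bounded. For large $n$, the increment of $\log\mu_p$ at $n+s$ is at most $v_p(Q_s(n))\log p$. For $T\subseteq[0,N]$ avoiding the roots of $Q_s$ and any $J\ge1$, we have $\sum_{n\in T}v_p(Q_s(n))\ll_p J\,\#T+Np^{-J}+\log N$, which gives~\eqref{EQ:fixed}.

The sequences $a_n,\dots,a_{n+s-1}$ generate a free $\bQ[z]$-submodule of $\mathcal M$ of rank $r$. Let the coordinates of the column $u_n\in\bQ^r$ form a basis of it. They are linearly independent over $\bQ(z)$, and there are polynomial matrices $M,M'$ such that, for large $n$,
\[(a_n,\dots,a_{n+s-1})^T=M(n)u_n,\qquad u_n=M'(n)(a_n,\dots,a_{n+s-1})^T.\]
If $C$ is the companion matrix of the recurrence, then $u_{n+1}=A(n)u_n$ with $A(z)=M'(z+1)C(z)M(z)$. By linear independence, $A^{-1}=M'(z)C(z)^{-1}M(z+1)$. Thus all finite poles of $A^{\pm1}$ are rational. After dropping some initial terms, these poles are negative and the above relations hold for all $n\ge0$.

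Choose positive integers $q\le B$ and $e_0$ such that $DA^{\pm1}$ are polynomial matrices, where
\[D(z)=\prod_{b=1}^B(qz+b)^{e_0}.\]
Put $g=\deg D$ and
\[A_k(z)=A(z+k-1)\cdots A(z),\qquad D_k(z)=D(z+k-1)\cdots D(z).\]
Then $u_{n+k}=A_k(n)u_n$, and $D_kA_k$ is a polynomial matrix of degree $O(k)$.

The next lemma is a quantitative relative of the density theorems of B\'ezivin and Methfessel on zeros of P-recursive sequences; see~\cite{Meth}.

\begin{lemma}\label{LEM:zeros}
Let $\delta=2^{-r-3}$. For large $N$ and $1\le h\le N^\delta$, at most $N^{1-2\delta}$ integers $n\le N$ satisfy $a_{n+h}=a_n$.
\end{lemma}

\begin{proof}
Put $b_n=a_{n+h}-a_n$. This is a nonzero element of $\mathcal M$. Suppose that its zero set $Z_0\subseteq[0,N]$ has at least $\alpha_0N$ elements, where $\alpha_0=N^{-2\delta}$.

Define $\alpha_{j+1}=\alpha_j^2/8$, so that $\alpha_j\gg N^{-1/4}$ for $j\le r$. If $\#Z_j\ge\alpha_jN$, then at least $\alpha_jN/2$ gaps between consecutive elements of $Z_j$ have length at most $4/\alpha_j$. So for some $1\le t_j\le4/\alpha_j$, the set $Z_{j+1}=Z_j\cap(Z_j-t_j)$ has at least $\alpha_{j+1}N$ elements.

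Write $b_n=\ell_0(n)u_n$, where $\ell_0$ is the first row of $M(z+h)A_h(z)-M(z)$. Put $\ell_k(z)=\ell_0(z+k)A_k(z)$, so that $\ell_k(n)u_n=b_{n+k}$. Let $W_j$ be the $\bQ(z)$-span of the $\ell_k$ for which $k$ is a subset sum of $t_0,\dots,t_{j-1}$. Since $0\ne W_0\subseteq\dots\subseteq W_r\subseteq\bQ(z)^r$, we have $W_j=W_{j+1}$ for some $j<r$. With $t=t_j$, the space $W_j$ is then stable under $\ell(z)\mapsto\ell(z+t)A_t(z)$, so it contains every $\ell_{it}$.

Choose a basis of $W_j$ among its generators, and a nonzero maximal minor of that basis. The minor has $O(N^{1/4})$ zeros, so it does not vanish at some $n\in Z_j$. By Cramer's rule, each $\ell_{it}(n)$ is a combination of the basis rows evaluated at $n$, and these rows annihilate $u_n$. Hence $b_{n+it}=0$ for all $i\ge0$.

The shifts of $b$ now show that restriction to any residue class modulo $t$ has a nonzero kernel on $\mathcal M$. So the shifts of each subsequence $(a_{ti+c})_i$ span a space of dimension less than $r$. By minimality all these subsequences are eventually periodic. Then so is $(a_n)$, a contradiction.
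\end{proof}

Fix $p_0>2B+2qs$ such that $DA^{\pm1}$, $M$, $M'$ and $u_0$ are $p$-integral for all primes $p>p_0$. From now on $p>p_0$. For the maximum norm we have $\|u_n\|_p=\max_{0\le j<s}|a_{n+j}|_p$.

Call $n$ \emph{$p$-regular} if $p\nmid D(n)$. In that case $\|u_{n+1}\|_p=\|u_n\|_p$. The other $n\in\bN$ form blocks $\{n:m-B\le qn<m\}$, one for each positive multiple $m$ of $p$. Each block has at most $B$ elements and is followed by at least $\lfloor p/2q\rfloor$ regular integers. Put
\[E_p(N)=\max\{\log^+\|u_n\|_p: n\le N,\ n\text{ is $p$-regular}\},\]
so that $E_p(0)=0$. Call $t$ a \emph{$p$-record} if $E_p(t)>E_p(t-1)$. A record $t$ immediately follows the block of a multiple $m\in(qt-q,qt]$ of $p$, and $E_p(t)-E_p(t-1)\le g\,v_p(m)\log p$. Let $\cR_p\subseteq[1,qN]$ be the set of these multiples for the records $t\le N$. Then $E_p(N)=0$ for $p>qN$, and in general
\begin{equation}\label{EQ:records}
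E_p(N)\ll\Big(\#\cR_p+\frac N{p^2}\Big)\log p\ll\frac{N\log p}p.
\end{equation}

To absorb the denominators that occur only inside blocks, put $w_n=D_B(n)u_n$. Running the recurrence backwards from the next regular integer gives $\log^+\|w_n\|_p\le E_p(n+B)$. Let $\Lambda(N)$ be the logarithm of the least common denominator of $w_0,\dots,w_{N-B}$. By~\eqref{EQ:fixed}, for each fixed $y\ge p_0$,
\begin{equation}\label{EQ:Lambda}
\Lambda(N)\le\sum_{p>y}E_p(N)+o(N).
\end{equation}

\begin{lemma}\label{LEM:sparse}
Let $H=\lfloor N^\delta\rfloor$.
\begin{itemize}
\item[(i)] Uniformly for $p\le2qH$, we have $\#\cR_p=o(N/p)$.
\item[(ii)] The set $\cE=\bigcup_{p>2qH}\cR_p$ is covered by $o(N/H)$ intervals of length $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of $n\le2N$ with $a_{n+h}=a_n$ for some $1\le h\le H$. Lemma~\ref{LEM:zeros} gives $\#\mathcal X=o(N)$. To a $p$-record $t\le N$ attach the \emph{window} $[t,t+L_p)$, where $L_p=\min(H,\lfloor p/2q\rfloor)$. Throughout the window $\log\|u_n\|_p=E_p(t)$. So at least $L_p/2s$ of its elements satisfy $\log|a_n|_p=E_p(t)$; call these \emph{marked}. In one window, the marked indices outside $\mathcal X$ carry distinct values.

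For a fixed $p$ the windows are disjoint, and marked values from different windows have different $p$-adic absolute values. So $\#\cR_p\cdot L_p/2s\le\nu(2N)+\#\mathcal X$. This proves (i).

For (ii), take a maximal $H$-separated set $T$ of integers $t\le N$, each of which is a record for some prime $p(t)>2qH$. The corresponding windows $[t,t+H)$ are disjoint. We claim that a given value is marked in only $O(1)$ of them.

Let $n$ be the first index at which the value occurs, and suppose that it is marked in the window of $t$. If $t\le n$, then this window contains $n$, which determines $t$. If $t>n$, then $\log|a_n|_p=E_p(t)>E_p(t-1)$ for $p=p(t)$, so $n$ is not $p$-regular. The positive integer $D(n)\le N^{O(1)}$ has $O(1)$ prime factors exceeding $H$. For each of them, the equation $E_p(t)=\log|a_n|_p$ determines the record $t$. This proves the claim.

Hence $\#T\cdot H\ll\nu(2N)+\#\mathcal X=o(N)$. By maximality, each element of $\cE$ is within $O(H)$ of $qT$, and (ii) follows.
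\end{proof}

We next separate the primes that can have many records from those that cannot. For $c\in\bZ$ and $R\in\bQ(z)$, let $\|R\|_{p,c}$ be the $p$-adic Gauss norm of $R(c+pz)$. For matrices take the maximum over the entries. This is a discrete absolute value on $\bQ(z)$ that depends only on $c$ modulo $p$. We have $\|R(z+1)\|_{p,c}=\|R\|_{p,c+1}$, and $|R(c)|_p\le\|R\|_{p,c}$ for polynomials $R$. The norm of $qz+b$ is $1/p$ if $p\mid qc+b$, and $1$ otherwise. Therefore
\begin{equation}\label{EQ:gauss}
p^{-g\lceil k/p\rceil}\le\|D_k\|_{p,c}\le p^{-g\lfloor k/p\rfloor},\qquad\|A_k\|_{p,c}\le p^{g\lceil k/p\rceil}.
\end{equation}
Call $p$ \emph{tame} if $\sup_k\|A_k\|_{p,c}<\infty$, and \emph{wild} otherwise. This does not depend on $c$, because $A_k(z+1)=A_{k+1}(z)A(z)^{-1}$.

\begin{lemma}\label{LEM:tame}
If $p$ is tame, then $E_p(N)\ll(1+N/p^2)\log p$, uniformly in $p$. If $p$ is wild, then $\max_{j\le k}\|A_j\|_{p,c}\ge p^{\lfloor k/p\rfloor/r}$ for all $k$ and $c$.
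\end{lemma}

\begin{proof}
Let $\mathcal O\subset\bQ(z)$ be the valuation ring of $\|\cdot\|_{p,c}$, and let $\Phi$ act on rows by $\Phi\ell(z)=\ell(z+p)A_p(z)$. Let $\cL_k$ be the $\mathcal O$-span of the rows of $A_0,A_p,\dots,A_{kp}$. Then $\cL_0=\mathcal O^r$ and $\cL_{k+1}=\cL_0+\Phi\cL_k$. So if two consecutive lattices agree, the chain is stationary and $p$ is tame. For wild $p$ the quotient $\cL_k/\cL_0$ therefore has length at least $k$. This gives the second assertion.

For tame $p$ the chain is stationary. Each $\ell\in\cL_0$ is then annihilated by a monic skew polynomial in $\Phi$ over $\mathcal O$. The minimal monic annihilator of $\ell$ over $\bQ(z)$ has degree at most $r$ and is a right factor of that polynomial. The shift $z\mapsto z+p$ is an isometry, so Gauss's lemma holds for these skew polynomials, and the minimal annihilator has coefficients in $\mathcal O$. Hence $\cL_k\subseteq\cL_{r-1}$ for all $k$, and~\eqref{EQ:gauss} gives $\|A_n\|_{p,c}\le p^{gr}$ for all $n$.

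Evaluating the polynomial matrix $D_nA_n$ at $0$, we find for $n\le N$ that
\[\|u_n\|_p\le\|A_n(0)\|_p\le p^{gr}\,\frac{\|D_n\|_{p,0}}{|D_n(0)|_p}\le p^{gr}\prod_{m\le qN+B,\ p\mid m}p^{g(v_p(m)-1)}.\]
The last product is $p^{O(N/p^2)}$.
\end{proof}

Let $S(N)$ be the sum of $(\log p)/p$ over the wild primes $p\le N$. The next lemma adapts to recurrences the Pad\'e approximation argument of D.~V. and G.~V. Chudnovsky~\cite{CC}.

\begin{lemma}\label{LEM:pade}
We have $N\,S(N)\ll N+\Lambda(N)$.
\end{lemma}

\begin{proof}
Let $\Delta=\exp\Lambda(N)$, $m=\lfloor N/(6r+3)\rfloor$ and $L=(2r+1)m\le N/3$. We look for a polynomial $Q$ and a column $P$ of $r$ polynomials, all of them integer combinations of the $\binom zj$ with $j<2rm$, such that
\[P(n)=Q(n)\,\Delta w_n\qquad(0\le n<L).\]
These are $(2r^2+r)m$ linear equations in $(2r^2+2r)m$ unknowns, with integer coefficients of size at most $\Delta\exp(O(N))$. Siegel's lemma gives a nonzero solution of size at most $\exp(O(N+\Lambda(N)))$. Here $Q\ne0$, since otherwise $P$ would vanish at $L$ points and be zero too.

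Fix a small $\kappa>0$. For $k\le\kappa N+r$, the polynomial column $R_k=D_{k+B}A_kP$ has degree less than $L$, and for $0\le n<L$,
\[R_k(n)=D_k(n)\,Q(n)D_B(n)\,\Delta w_{n+k}\in p^{g\lfloor k/p\rfloor}\bZ^r.\]
By Newton interpolation, the coefficients of $R_k$ in the basis $\binom zj$, $j<L$, are also divisible by $p^{g\lfloor k/p\rfloor}$. Moreover $\|\binom zj\|_{p,c}\le p^{v_p(j!)-\lfloor j/p\rfloor}\le p^{N/p^2}$. With~\eqref{EQ:gauss} this yields
\begin{equation}\label{EQ:AP}
\|A_kP\|_{p,c}\le p^{2g+N/p^2}\qquad(k\le\kappa N+r,\ c\in\bZ).
\end{equation}

Put $P_j(z)=A_j(z-j)P(z-j)$, and let $\Pi$ be the matrix with columns $P_0,\dots,P_{r-1}$. We claim that $\det\Pi\ne0$. If not, the relation $P_{j+1}(z)=A(z-1)P_j(z-1)$ shows that all the $P_j$ lie in a proper subspace of $\bQ(z)^r$. So they are annihilated by a nonzero polynomial row $\ell$. Choose $0\le n_0<L$ with $Q(n_0)\ne0$. For $n\ge n_0$, the vector $P_{n-n_0}(n)=A_{n-n_0}(n_0)P(n_0)$ is a nonzero scalar multiple of $u_n$. Hence $\ell(n)u_n=0$ for all $n\ge n_0$. This contradicts the independence of the coordinates of $u$, and proves the claim.

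Thus $G=\det\Pi\cdot\prod_{j<r}D_j(z-j)$ is a nonzero polynomial of degree $O(N)$. Choose an integer $c=O(N)$ with $G(c)\ne0$. The rational number $G(c)$ has bounded denominator, is $p$-integral for $p>p_0$, and satisfies $\log^+|G(c)|\ll N+\Lambda(N)$. Also $\|\det\Pi\|_{p,c}\ge|G(c)|_p$.

The columns of $A_k\Pi$ are the $(A_{k+j}P)(z-j)$, so~\eqref{EQ:AP} bounds both $\Pi$ and $A_k\Pi$ when $k\le\kappa N$. Cramer's rule gives $\|A_k\|_{p,c}\le p^{r(2g+N/p^2)}/|G(c)|_p$. For wild $p$, Lemma~\ref{LEM:tame} now gives
\[\frac1r\Big\lfloor\frac{\kappa N}p\Big\rfloor\log p\le r\Big(2g+\frac N{p^2}\Big)\log p-\log|G(c)|_p.\]
We sum over the wild $p\le N$, using $\sum_{p\le N}\log p\ll N$ and the product formula for $G(c)$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{PROP:Q}}]
We first show that $S$ is bounded. Suppose not, and fix $0<\gamma<\delta$. There are arbitrarily large $X$ with
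\[S(X^{1-\gamma})\ge(1-\gamma)^2S(X).\]
Otherwise iteration would give $S(X)\gg(\log X)^2$ along a sequence, whereas $S(X)\ll\log X$. For such $X$ let $N=\lfloor X/q\rfloor$, so that $S(N)=S(X)+O(1)$.

We estimate $\sum_pE_p(N)$. By Lemma~\ref{LEM:tame} the tame primes contribute $O(N)$. For the wild primes we use~\eqref{EQ:records}, in which the terms $N/p^2$ contribute $O(N)$ in all. The sum of $\#\cR_p\log p$ over wild primes splits into three ranges.
\begin{itemize}
\item The primes $p\le2qH$ contribute $o(NS(X))$, by Lemma~\ref{LEM:sparse}(i).
\item The primes $2qH<p\le X^{1-\gamma}$ contribute $\ll(\gamma+o(1))NS(X)$, by Lemma~\ref{LEM:sparse}(ii) and Lemma~\ref{LEM:multiples}.
\item The primes $p>X^{1-\gamma}$ contribute $\ll N(S(X)-S(X^{1-\gamma}))\ll\gamma NS(X)$.
\end{itemize}
By~\eqref{EQ:Lambda} and Lemma~\ref{LEM:pade} we get $S(X)\ll1+(\gamma+o(1))S(X)$, with an implied constant independent of $\gamma$. For small $\gamma$ this is absurd. So $S$ has a finite limit $S(\infty)$.

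Now fix $y\ge p_0$ and let $N\to\infty$. By Lemma~\ref{LEM:tame} and~\eqref{EQ:records},
\[\sum_{y<p\le N/y}E_p(N)\ll N\big(y^{-1}+S(\infty)-S(y)\big).\]
For $p>N/y$, each element of $\cR_p$ has the form $kp\in\cE$ with $k\le qy$. For each such $k$ and each of the $o(N/H)$ intervals covering $\cE$, the Brun--Titchmarsh inequality leaves $O_y(H/\log H)$ choices of $p$. As $\log p\ll\log H$, \eqref{EQ:records} gives $\sum_{p>N/y}E_p(N)=o(N)$. Since $y$ is arbitrary, \eqref{EQ:Lambda} shows that $\Lambda(N)=o(N)$.

The number $D_B(n)a_n$ is the first coordinate of $M(n)w_n$. By the bound on $\Lambda$ and~\eqref{EQ:fixed}, Theorem~\ref{THM:bcnz} applies to $\sum D_B(n)a_nx^n$. This series is therefore rational, with poles at roots of unity. So on each residue class to a suitable modulus, $a_n$ is eventually a rational function of $n$. A nonconstant rational function would give $\nu(N)\gg N$. Hence $(a_n)$ is eventually periodic, contrary to its choice.
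\end{proof}

\section{Proof of the main theorem}\label{SECT:proof}

The hypothesis of Theorem~\ref{THM:main} survives both specialization of the coefficients and restriction to a ray. We use these two operations to reduce to Proposition~\ref{PROP:Q}.

\begin{proof}[{\bf Proof of Theorem~\ref{THM:main}}]
Take an equation~\eqref{EQ:euler} for $F$, and put $G=P_\ell F=\sum g(\vn)\vx^{\vn}$. By Lemma~\ref{LEM:rational} it suffices to show that $G$ is a polynomial. We first observe:
\begin{equation}\label{EQ:obs}
\parbox{0.82\textwidth}{if $f$ is eventually periodic on every ray, then $g$ is eventually zero on every ray.}
\end{equation}
To see this, write $P_i=\sum_{\vb}p_{i,\vb}\vx^{\vb}$ and set $f=0$ outside $\bN^d$. Then~\eqref{EQ:euler} reads
\[\sum_{i,\vb}p_{i,\vb}\,(|\vn|-|\vb|)^i f(\vn-\vb)=0.\]
Apart from finitely many points, a ray is a finite union of subrays on each of which all the $f(\vn-\vb)$ are constant. On such a subray the left side is a polynomial in $|\vn|$ with infinitely many zeros. Its coefficient of $|\vn|^\ell$ is $g(\vn)$, which therefore vanishes.

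Suppose now that $d=1$ and that $G$ is not a polynomial. Choose recurrences with polynomial coefficients, valid for all $n\ge0$, of the form
\[Q(n)f(n+s)=\sum_{j=0}^{s-1}Q_j(n)f(n+j),\qquad R(n)g(n)=\sum_{j=1}^{s'}R_j(n)g(n+j),\]
with $Q$ and $R$ monic. Enlarge $K$ to contain the roots of $QR$. Choose $n_1$ larger than all integer roots, with $g(n_1)\ne0$. Let $\mathcal A\subseteq K$ be the $\bQ$-algebra generated by the roots of $QR$, the coefficients of the $P_i,Q_j,R_j$, the terms $f(n)$ with $n\le n_1+s$, and $1/g(n_1)$.

On a geometric component of $\operatorname{Spec}\mathcal A$, each transcendental root of $QR$ is a nonconstant function. It is therefore real only on a closed nowhere dense set of smooth complex points. Algebraic points are dense in the Euclidean topology. So there is a homomorphism $\phi:\mathcal A\to\overline{\bQ}$ sending every transcendental root to a nonreal number. The algebraic roots go to conjugates of themselves. Hence $\phi(Q(n)R(n))\ne0$ for $n\ge n_1$, and $\phi$ extends to a localization of $\mathcal A$ containing all the $f(n)$ and $g(n)$.

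The sequence $\phi(f(n))$ is P-recursive, lies in a number field, and has $o(N)$ distinct terms up to $N$. Its coordinates in a $\bQ$-basis are linear combinations of its conjugates, so they are P-recursive. By Proposition~\ref{PROP:Q} they are eventually periodic. Applying~\eqref{EQ:obs} to the specialized equation gives $\phi(g(n))=0$ for large $n$. Running the second recurrence backwards gives $\phi(g(n_1))=0$. This is impossible, since $g(n_1)$ is a unit of $\mathcal A$. The theorem is thus proved for $d=1$, where~\eqref{EQ:form} says that $f$ is eventually periodic.

For arbitrary $d$, the univariate case shows that $f$ is eventually periodic on every ray. By~\eqref{EQ:obs} and Lemma~\ref{LEM:ray}, $G$ is a polynomial.
\end{proof}

\section{Szeg\H{o}'s theorem in several variables}\label{SECT:szego}

Szeg\H{o}'s proof shows that a long block of coefficients determines the next one. In several variables this kind of determinism does not force periodicity. We instead apply Minkowski's theorem to the indicator functions of the level sets of $f$, in the spirit of the constructions of small integer polynomials by Hilbert and Fekete.

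Identify a bounded function $c:\bZ^d\to\bC$ with the formal series $\sum c(\vn)z^{\vn}$, and put $\|c\|_*=\limsup_{\vn\to\infty}|c(\vn)|$. A smooth function $\chi$ on $\bT^d$ multiplies such series by convolution of coefficients. We have $\|\chi c\|_*\le\|\chi\|_A\|c\|_*$, where $\|\chi\|_A$ is the $\ell^1$ norm of the Fourier coefficients of $\chi$. We extend $f$ by zero to $\bZ^d$. The next lemma uses an argument of Rajchman~\cite{Raj}.

\begin{lemma}\label{LEM:rajchman}
Under the hypotheses of Theorem~\ref{THM:multi}, we have $\|\chi f\|_*=0$ for every smooth $\chi$ supported in $U$.
\end{lemma}

\begin{proof}
The functions $\chi(z)F(\rho z)$ are bounded in $L^1$ along a sequence $\rho\to1$, and their Fourier coefficients tend to $c=\chi f$. So $c(\vn)=\int z^{-\vn}d\mu$ for a complex measure $\mu$. Since $f$ is bounded and supported in $\bN^d$, we have $c(\vn)\to0$ as $\operatorname{dist}(\vn,\bN^d)\to\infty$.

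Suppose that $\vn_k\to\infty$ and $|c(\vn_k)|\ge\varepsilon>0$. Then $\vn_k$ stays at bounded distance from $\bN^d$. So $\operatorname{dist}(\vb-\vn_k,\bN^d)\to\infty$ and $c(\vb-\vn_k)\to0$ for each $\vb\in\bZ^d$. Trigonometric polynomials are dense in $L^1(|\mu|)$, so $\int z^{\vn_k}\varphi\,d\mu\to0$ for every bounded Borel function $\varphi$. Taking $\varphi=d\overline\mu/d\mu$ gives $\overline{c(\vn_k)}\to0$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{THM:multi}}]
Write $c\equiv c'$ if $c-c'$ has finite support, and let $R=\bZ[z_1^{\pm1},\dots,z_d^{\pm1}]$. The function $f$ is a finite linear combination of the indicator functions of its level sets. Among these, choose a maximal family $m_1,\dots,m_s$ that is linearly independent over $R$ modulo $\equiv$. There are then a nonzero $Q\in R$ and complex Laurent polynomials $C_j$ with
\[Qf\equiv C_1m_1+\dots+C_sm_s.\]
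If all $C_j$ are zero, then $F$ is rational and Lemma~\ref{LEM:rational} finishes the proof. So suppose that $C_1\ne0$. After shrinking $U$, we may assume that $|C_1|$ is bounded away from zero on $U$. Choose a smooth $0\le\chi\le1$ supported in $U$ and equal to $1$ near a closed box $U'$ with nonempty interior.

We construct many Laurent polynomials that almost annihilate $f$. Fix a smooth function $w$ supported in $[-2,2]^d$ and equal to $1$ on $[0,1]^d$. For each of the $\gg N^d$ points $t\in(N^{-1}\bZ/\bZ)^d$ with $e^{2\pi it}\in U'$, put
\[p_t(z)=\sum_{\vn\in\bZ^d}w(\vn/N)e^{-2\pi i\,\vn\cdot t}z^{\vn}.\]
Poisson summation gives $p_t(e^{2\pi i\xi})=N^d\sum_{\vb\in\bZ^d}\widehat w(N(t-\xi+\vb))$. So on the support of $1-\chi$, each derivative of $p_t$ is $O(N^{-a})$ for every fixed $a$, uniformly in $t$. Hence $\|(1-\chi)p_t\|_A\ll_aN^{-a}$.

Let $p=\sum c_tp_t$. Orthogonality of characters on $\{0,\dots,N-1\}^d$ gives $\|p\|_2^2\ge N^d\sum|c_t|^2\ge(\sum|c_t|)^2$. Thus the $p_t$ are linearly independent and $\|(1-\chi)p\|_A\ll_aN^{-a}\|p\|_2$. Using Lemma~\ref{LEM:rajchman}, we obtain for large $N$
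\begin{equation}\label{EQ:small}
\|pf\|_*=\|(1-\chi)pf\|_*\ll_aN^{-a}\|p\|_2,\qquad\|pC_1\|_2\gg\|\chi p\|_2\gg\|p\|_2.
\end{equation}

Let $E$ be the Euclidean space of $s$-tuples $P=(P_j)$ of complex Laurent polynomials with exponents in $[-3N,3N]^d$. Its real dimension is $J\asymp N^d$. The seminorm $\sigma(P)=\|\sum P_jm_j\|_*$ satisfies $\sigma(P)\le\sqrt J\,\|P\|_2$. By~\eqref{EQ:small}, the tuples $(pC_1,\dots,pC_s)$ form a subspace of real dimension $k\ge c_0J$ on which $\sigma(P)\le\eta\|P\|_2$, with $0<\eta\ll_aN^{-a}$. Here $c_0>0$ is independent of $a$ and $N$.

Take an orthonormal basis of $E$ whose first $k$ vectors span this subspace. In the corresponding coordinates consider the box
\[|y_i|\le(2J\eta)^{-1}\quad(i\le k),\qquad|y_i|\le(2J^{3/2})^{-1}\quad(i>k).\]
On it $\sigma\le1/2$. Its volume is at least $2^J(2J^{3/2})^{-J}\eta^{-k}$, which exceeds $2^J$ if $a>2d/c_0$ and $N$ is large. By Minkowski's theorem the box contains a nonzero $P$ with coefficients in $\bZ[i]$.

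The function $\sum P_jm_j$ takes values in $\bZ[i]$ and has $\|\cdot\|_*\le1/2$, so it has finite support. Taking real or imaginary parts gives a nontrivial relation among $m_1,\dots,m_s$ over $R$ modulo $\equiv$. This contradicts their choice.
\end{proof}

\section{Generating functions of integer points}\label{SECT:gf}

For an affine variety $V\subseteq\mathbb A^d$, Bell and Chen~\cite{BC} studied the series $F_V=\sum_{\vn\in V\cap\bN^d}\vx^{\vn}$ and showed that it is D-finite only when it is rational. Theorem~\ref{THM:multi} gives an analytic dichotomy, since a series that is bounded near a point of $\bT^d$ satisfies its hypothesis.

\begin{cor}
Either $F_V$ is rational, or it is unbounded on the part of the open unit polydisc lying in any neighbourhood of any point of $\bT^d$.
\end{cor}

Theorem~\ref{THM:main} also applies when points are counted in the fibres of a projection, and the counts may be relabelled arbitrarily.

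\begin{cor}\label{COR:label}
Let $c:\bN^d\to\bN$ be unbounded and take $o(N)$ values on $|\vn|\le N$. Then $\sum\phi(c(\vn))\vx^{\vn}$ is not D-finite for any injection $\phi:\bN\to K$.
\end{cor}

\begin{example}
Corollary~\ref{COR:label} applies to the number $c(n)$ of points of $\bN^2$ on the circle $u^2+v^2=n$. It also applies to the largest prime factor of $n$, which takes $O(N/\log N)$ values for $n\le N$ although it can be as large as $n$.
\end{example}

\begin{example}
The two weakenings of Theorem~\ref{THM:bc} cannot be made at the same time. If $(n_k)$ increases rapidly, then $F=(1-x)^{-1}+\sum_k(x/2)^{n_k}$ is irrational and continues beyond the unit circle, while $\nu_F$ grows as slowly as we please.
\end{example}

Theorem~\ref{THM:main} says that a D-finite series with infinitely many distinct coefficients has $\nu_F(N)\ge cN$ for some $c>0$ and infinitely many $N$. Our argument uses the hypothesis at all scales, and does not give this bound for every large $N$. We expect that it holds.

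\begin{conjecture}
If $F\in K[[\vx]]$ is D-finite and has infinitely many distinct coefficients, then $\liminf_{N\to\infty}\nu_F(N)/N>0$.
\end{conjecture}

\end{document}
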